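# Fringe trees of sampling consistent random trees and Patricia tries from arbitrary sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sequence of random full binary trees is sampling consistent if removing a random leaf from one tree gives the preceding tree in distribution. We determine all limits of fringe tree frequencies that can occur in such models, without assuming any branching property. They are the solutions of an explicit linear system, and every solution is the almost sure limit for the Patricia tries of some source. The possible oscillating behaviours are classified as well.

In every limit, the split sizes are a unique mixture of those for memoryless sources, and the density of cherries is at most $1/(4\log 2)$. Finite-state sources give a dense set of limits. Finally, conditionally on the tail of the sequence, the fringe tree counts are asymptotically normal, with covariances determined by the mean frequencies through one formula valid for all models.

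## 1. Introduction

Aldous [2] proposed *sampling consistency* as a basic requirement on a model of random cladograms: a random subset of the species should span a tree from the same model. His beta-splitting trees have this property, and so do Patricia tries. Janson [15] gave the asymptotic frequencies of fringe trees in five models, four of them consistent, and compared them with real cladograms. Behind such comparisons lies the question of which frequencies a consistent model can produce at all. We answer it here.

Fringe limits were introduced by Aldous [1], and have since been found for many particular classes. For tries and Patricia tries with independent letters, see [14, 13, 15]. For the critical beta-splitting tree, see [3], and Brandenberger, Chin and Mossel [5] for the central limit theorem. Recent work treats clade sizes in the whole beta-splitting family [6] and fringe trees in general split trees [12]. All of these use independence between branches.

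Consistent models with the Markov branching property were classified by Haas, Miermont, Pitman and Winkel [10]. General consistent models have been represented by sampling from continuum trees [7, 9], but those representations concern the global structure and do not identify the fringe limits.

Our results are the following.

- The possible limits form the set $\mathcal F$ defined by the linear conditions (1.2) and (1.3) below, and Patricia tries realize all of them (Theorem 3.1). Necessity of the conditions is a simple count. The main point is their sufficiency.
- We determine all possible asymptotic behaviours of the frequencies when they do not converge (Theorem 3.2).
- The split sizes of a limit are described by one measure on $(0,1)$ (Theorem 4.1). The symmetric Patricia trie, averaged over its oscillations, is the unique maximizer of the density of cherries.
- Limits for finite-state sources are dense in $\mathcal F$, and there are no linear identities beyond (1.3) (Theorem 5.1).
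- The mean frequencies determine the conditional Gaussian fluctuations, including any oscillations in the variance (Theorem 6.1).

Section 7 applies the results to the tables in [15].

**Remark 1.1.** The construction in Section 3 pastes together prescribed pieces on successive ranges of scales. This idea comes from fractal geometry, where Käenmäki, Sahlsten and Shmerkin [16] use it to realize the fractal distributions of Hochman [11]. Their convergence is after averaging over scales. We need convergence along all $n$, and obtain it by letting different parts of the source change pieces at different scales.

### 1.1. The studied trees

A *tree* is a finite rooted tree in which each node has either no children or a left and a right child. We write $|T|$ for the number of leaves, $\bullet$ for the tree with one leaf, and $s\vee t$ for the tree with left subtree $s$ and right subtree $t$.

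If $A$ is a set of leaves of $T$, then $T|_A$ is obtained by keeping the paths from the root to $A$ and suppressing all nodes with one child. Its nodes are regarded as nodes of $T$.

A *consistent model* is a sequence of random trees $T_n$ with $|T_n|=n$ such that $T_{n+1}|_A\overset{d}{=}T_n$ when $A$ is a uniformly random set of $n$ leaves.

A *source* is a probability measure $\mu$ on $\{0,1\}^\infty$ without atoms. For a finite word $\alpha$, its *mass* $\mu_\alpha$ is the probability that a string begins with $\alpha$. We read $0$ as left and $1$ as right, so nodes of trees are also words. Take $n$ independent strings from $\mu$. The *Patricia trie* $P_n$ has these strings as leaves, and its internal nodes are the words $\alpha$ such that both $\alpha0$ and $\alpha1$ occur as prefixes. By exchangeability, $(P_n)$ is a consistent model.

**Remark 1.2.** A consistent model of cladograms becomes a consistent model in our sense when its nodes are oriented at random. Conversely, orientations may be forgotten. Thus the results cover cladograms too.

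### 1.2. Fringe trees

The *fringe tree* at a node consists of the node and its descendants, and its set of leaves is a *clade*. Let $N_t(T)$ be the number of fringe trees of $T$ equal to $t$. Define the frequency vectors
$$\varphi(T)(t):=\frac{N_t(T)}{|T|},\qquad x_n:=\mathbb E\,\varphi(T_n).\tag{1.1}$$
Since $T$ has $2|T|-1$ nodes, the distribution of a random fringe tree of a large tree is close to $\varphi(T)/2$.

Let $\mathcal K$ be the set of non-negative functions $x$ on trees such that
$$x(\bullet)=1,\qquad x(t)\ge\sum_u\bigl(x(t\vee u)+x(u\vee t)\bigr)\quad\text{for all }t.\tag{1.2}$$
Every $\varphi(T)$ belongs to $\mathcal K$, since a node has at most one parent. With equality, (1.2) is the invariance equation of [1].

For $|t|\ge2$, let $d(s,t)$ be the number of sets $A$ of leaves of $s$ that meet both subtrees of the root and satisfy $s|_A=t$. Let $\mathcal F$ be the set of $f\in\mathcal K$ such that
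$$(m-1)f(t)=\sum_{|s|=m+1}d(s,t)f(s)\qquad\text{whenever }|t|=m\ge2.\tag{1.3}$$

## 2. Preliminaries

### 2.1. Notation

We use the norm $\|x\|:=\sup_t|x(t)|$, and write $x^M(t):=x(t)\mathbf 1\{|t|\le M\}$. Binomial and Poisson variables are denoted by $\mathrm{Bin}(n,\rho)$ and $\mathrm{Po}(\lambda)$. Two words are *comparable* if one is a prefix of the other. All counts are zero for the empty tree.

### 2.2. Forests

**Lemma 2.1.** *Let $x\in\mathcal K$ and $M\ge1$. For $|s|\le M$, put*
$$r_M(s):=x(s)-\sum_{u:\,|s|+|u|\le M}\bigl(x(s\vee u)+x(u\vee s)\bigr)\ge0.$$
*Then $x^M$ is the convex combination*
$$x^M=\sum_{|s|\le M}|s|\,r_M(s)\,\varphi(s).\tag{2.1}$$

*Proof.* The numbers $r_M(s)$ determine $x^M$ linearly, by downward induction on $|s|$. For the function $t\mapsto N_t(s_0)$ with $|s_0|\le M$, the corresponding numbers are $\mathbf 1\{s=s_0\}$. This gives (2.1). Evaluation at $\bullet$ shows that the coefficients sum to $1$. ∎

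It follows that, for $x\in\mathcal K$,
$$x(t)\le1/|t|,\qquad\sum_{|t|\ge2}x(t)\le1.\tag{2.2}$$
Hence pointwise and norm convergence agree on $\mathcal K$. By Fatou's lemma, $\mathcal K$ and $\mathcal F$ are compact and convex. The convex hull of the vectors $\varphi(T)$ is dense in $\mathcal K$.

### 2.3. Thinning

For $0<\rho\le1$ and $x\in\mathcal K$, define $\Theta_\rho x(\bullet):=1$ and, for $|t|=m\ge2$,
$$\Theta_\rho x(t):=\rho^{m-1}\sum_s d(s,t)(1-\rho)^{|s|-m}x(s).\tag{2.3}$$
If $A$ contains each leaf of $T$ independently with probability $\rho$, then summing over the nodes of $T$ gives
$$\Theta_\rho\varphi(T)(t)=\frac{\mathbb E N_t(T|_A)}{\rho|T|}.\tag{2.4}$$
Since $d(s,t)\le\binom{|s|}{m}$, (2.2) yields
$$|\Theta_\rho x(t)-\Theta_\rho x^M(t)|\le\rho^{-1}\,\mathbb P(\mathrm{Bin}(M,\rho)\le m).\tag{2.5}$$
Thus each coordinate of $\Theta_\rho x$ is continuous on $(0,1]\times\mathcal K$. By (2.4) and density, $\Theta_\rho$ is an affine map of $\mathcal K$ into itself, and $\Theta_\rho\Theta_\sigma=\Theta_{\rho\sigma}$.

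**Lemma 2.2.** *If $f\in\mathcal F$ and $n\ge m=|t|\ge2$, then*
$$\sum_{|s|=n}d(s,t)f(s)=\binom{n-2}{m-2}f(t).\tag{2.6}$$
*Consequently, $\Theta_\rho f=f$ for all $\rho$.*

*Proof.* If $|s'|=n+1$, counting nested pairs of leaf sets gives
$$\sum_{|s|=n}d(s',s)d(s,t)=(n+1-m)\,d(s',t).$$
Multiply by $f(s')$, sum, and use (1.3). This proves (2.6) by induction on $n$. Now substitute (2.6) in (2.3) and sum the negative binomial series. ∎

### 2.4. Removing a leaf

Copies of $t$ in a tree are disjoint. Removing a leaf therefore destroys at most one copy and creates at most one, so
$$|N_t(T)-N_t(T|_A)|\le|T|-|A|.\tag{2.7}$$
For $|t|\ge2$, put
$$Dx(t):=|t|\,x(t)-\sum_{|s|=|t|+1}d(s,t)x(s).$$
When a uniformly random leaf is removed from $T$, the two terms of $D\varphi(T)(t)$ are the probabilities of destroying and of creating a copy of $t$. Hence every consistent model satisfies
$$\mathbb E N_t(T_{n+1})-\mathbb E N_t(T_n)=Dx_{n+1}(t).\tag{2.8}$$
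Equation (1.3) says that $Df(t)=f(t)$.

For a source, let $X_\lambda(t):=\lambda^{-1}\mathbb E N_t(P_\nu)$, where $\nu\sim\mathrm{Po}(\lambda)$ is independent of the strings. By (2.7), $\|X_n-x_n\|\le n^{-1/2}$. Changing one string changes $N_t(P_n)$ by at most $2$. The bounded differences inequality [4] therefore gives
$$\mathbb P\bigl(|\varphi(P_n)(t)-x_n(t)|>\varepsilon\bigr)\le2e^{-\varepsilon^2n/2}.$$
Consequently, for every source,
$$\|\varphi(P_n)-X_n\|\to0\qquad\text{a.s.}\tag{2.9}$$

## 3. The possible limits

Define the logarithmic averages
$$\bar x_N:=\frac1{h_N}\sum_{n=1}^N\frac{x_{n+1}}n,\qquad h_N:=\sum_{n=1}^N\frac1n.$$

**Theorem 3.1.** *For a function $f$ on trees, the following are equivalent.*

1. *$f\in\mathcal F$.*
2. *For some source, $\varphi(P_n)\to f$ a.s.*
3. *For some consistent model, $x_n\to f$.*
4. *For some consistent model, $f$ is a limit point of $(\bar x_N)$.*

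Already for the symmetric Patricia trie, $x_n$ oscillates and has no limit [15, Section 3]. The next theorem includes all such behaviour.

**Theorem 3.2.** *For a sequence $y_n\in\mathcal K$, the following are equivalent.*

1. *For every $\delta>0$,*
$$\sup_{\delta\le\rho\le1}\|\Theta_\rho y_n-y_{\lceil\rho n\rceil}\|\to0.\tag{3.1}$$
2. *For some source, $\|\varphi(P_n)-y_n\|\to0$ a.s.*
3. *For some consistent model, $\|x_n-y_n\|\to0$.*

We need two lemmas. The first gives a finite tree that imitates a prescribed $x$ under thinning, on almost the whole available range of scales.

**Lemma 3.3.** *Let $0<\varepsilon<1$ and let $k$ be sufficiently large, depending only on $\varepsilon$. For every $x\in\mathcal K$ there is a tree $S$ with $2^k$ leaves such that*
$$\|\Theta_\rho\varphi(S)-\Theta_\rho x\|\le\varepsilon\qquad\text{for }2^{-(1-\varepsilon)k}\le\rho\le1.$$

*Proof.* The map $(\rho,x)\mapsto\Theta_\rho x$ is uniformly continuous on $[\frac12,1]\times\mathcal K$. By the semigroup property, it suffices to obtain an error at most $\delta=\delta(\varepsilon)>0$ for $\rho=2^{-i}$ with $0\le i\le(1-\varepsilon)k$. By (2.2), only the coordinates with $2\le|t|\le m_0:=\lceil1/\delta\rceil$ matter. We thus have to approximate $J=O(k)$ affine functionals on $\mathcal K$, each with values in $[0,1]$.

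Put $M:=\lceil2^{(1-\varepsilon/2)k}\rceil$. By (2.5), truncating any element of $\mathcal K$ at $M$ changes these functionals by at most
$$2^k\,\mathbb P\bigl(\mathrm{Bin}(M,2^{-(1-\varepsilon)k})\le m_0\bigr)=o(1),\tag{3.2}$$
since the mean of the binomial variable is at least $2^{\varepsilon k/2}$.

By Lemma 2.1 and Carathéodory's theorem, the functionals take the same values at $x^M$ as at some convex combination $\sum_{j=0}^Ja_j\varphi(s_j)$ with $|s_j|\le M$. Take
$$n_j:=\bigl\lfloor a_j(2^k-M-1)/|s_j|\bigr\rfloor$$
copies of $s_j$. The number $R:=2^k-\sum_jn_j|s_j|$ satisfies $M<R\le(J+2)M+1$.

Start with any tree $s_*$ with $R$ leaves, and attach the copies one at a time by the operation $\vee$. Call the result $S$. Every new node has more than $M$ leaves below it, so
$$\varphi(S)^M=2^{-k}R\,\varphi(s_*)^M+\sum_j2^{-k}n_j|s_j|\,\varphi(s_j).$$
Since $2^{-k}n_j|s_j|\le a_j$, the functionals at $\varphi(S)^M$ and $x^M$ differ by at most $2^{-k}R=O(k2^{-\varepsilon k/2})$. Together with (3.2), this proves the lemma. ∎

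We say that a tree $S$ is *grafted at* the word $\alpha$ if $\mu_{\alpha\beta}=\mu_\alpha/|S|$ for every leaf $\beta$ of $S$.

**Lemma 3.4.** *Let $\mu$ be a source, and let $y\in\mathcal K$, $\lambda,B>0$ and $0<\eta\le1$. Let $\mathcal A$ be a set of pairwise incomparable words of total mass at least $1-\eta$. Suppose that at each $\alpha\in\mathcal A$ a tree $S_\alpha$ is grafted, with*
$$\lambda\mu_\alpha\ge B,\qquad\theta_\alpha:=\lambda\mu_\alpha/|S_\alpha|\le\eta,\qquad\|\Theta_{\theta_\alpha}\varphi(S_\alpha)-y\|\le\eta.$$
*Then $|X_\lambda(t)-y(t)|\le4\eta+\mathbb P(\mathrm{Po}(B)<|t|)$ for every $t$.*

*Proof.* We may assume $|t|\ge2$. Discard the strings that have no prefix in $\mathcal A$. By (2.7), this changes the expected count by at most $\eta\lambda$. The remaining strings form *blocks*, one for each $\alpha\in\mathcal A$.

Consider a copy of $t$ rooted above the blocks. Each of its leaves shares its block with fewer than $|t|$ other strings. The expected number of such leaves, and hence of such copies, is at most $\lambda\mathbb P(\mathrm{Po}(B)<|t|)$.

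In the block at $\alpha$, the leaves of $S_\alpha$ receive independent $\mathrm{Po}(\theta_\alpha)$ numbers of strings. A $\mathrm{Po}(\theta)$ variable can be coupled to a Bernoulli variable of mean $\theta$ so that their expected distance is $2(\theta-1+e^{-\theta})\le\theta^2$. By (2.4) and (2.7), the expected count in the block is within $\lambda\mu_\alpha\theta_\alpha$ of $\lambda\mu_\alpha\Theta_{\theta_\alpha}\varphi(S_\alpha)(t)$. It is therefore within $2\eta\lambda\mu_\alpha$ of $\lambda\mu_\alpha y(t)$. Sum over $\alpha$, and use that the missing mass is at most $\eta$. ∎

*Proof of Theorem 3.2.* Dominated convergence gives (2)⇒(3).

For a consistent model, (2.4) gives $\Theta_\rho x_n(t)=\mathbb E N_t(T_{\mathrm{Bin}(n,\rho)})/(\rho n)$. Hence, by (2.7),
$$\|\Theta_\rho x_n-x_{\lceil\rho n\rceil}\|\le\frac{\sqrt n+2}{\rho n}.$$
Uniform continuity now gives (3)⇒(1). It remains to prove (1)⇒(2).

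*Step 1: the source.* Choose $\varepsilon_k\to0$ such that the conclusion of Lemma 3.3 holds for every $k\ge1$ with $\varepsilon=\varepsilon_k$. (The value $1$ will do for small $k$.) Choose non-decreasing powers of two $L_j\to\infty$, growing so slowly that $L_j=o(j)$, $L_{2j}\le2L_j$, and
$$\delta_j:=\sup\bigl\{\|\Theta_\rho y_n-y_{\lceil\rho n\rceil}\|:\ n\ge2^j,\ 2^{-2L_j}\le\rho\le1\bigr\}\to0.$$
This is possible by (3.1).

We assign masses recursively. Certain words will be *marked*, and a marked word of *level* $j$ has mass $2^{-j}$. The empty word is marked, with level $0$.

Let $\alpha$ be marked with level $j$, and write $L_j=2^\ell$. Divide its mass equally among its $L_j$ extensions by $\ell$ letters. At the $i$th extension, put $k:=L_j+i$ and graft the tree with $2^k$ leaves given by Lemma 3.3 for $x=y_{2^{j+\ell+k}}$. Mark the leaves of this tree, which have level $j+\ell+k$. The masses tend to zero along every string, so this defines a source $\mu$.

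*Step 2: a given level is rarely visited.* The levels $J_0<J_1<\cdots$ of the marked prefixes of a $\mu$-random string form a Markov chain. From $i$, it jumps to a uniformly random element of
$$I_i:=i+\log_2L_i+L_i+\{1,\dots,L_i\}.$$
Fix a large $j$. There is at most one $r$ with $j\in I_{J_r}$, because after such an $r$ the remaining distance to $j$ is less than $L_{J_r}$, and all later jumps are longer than that. For this $r$ we have $J_r\ge j-3L_j\ge j/2$, so $L_{J_r}\ge L_j/2$. Thus
$$\mathbb P(\text{the chain visits }j)\le2/L_j.\tag{3.3}$$

*Step 3: the frequencies.* Fix a small $\delta>0$. For large $n$, let $z:=\log_2n$ and $L:=L_{\lfloor z\rfloor}$. On each string, let $J\le z<J'$ be the consecutive levels on either side of $z$. Let $\alpha$ be the word between them at which a tree $S$, with $2^k$ leaves say, is grafted. These words $\alpha$ are pairwise incomparable, and each determines its $J$ and $J'$.

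Call $\alpha$ *good* if $z-J\ge\delta L$ and $J'-z\ge\delta L$. Every integer $j$ within $\delta L$ of $z$ has $L_j\ge L/2$. By (3.3), the good words have total mass at least
$$1-(2\delta L+1)\frac4L=1-8\delta-o(1).$$

For a good word, put $\theta:=n\mu_\alpha/|S|=2^{z-J'}$. Then
$$\theta\le2^{-\delta L},\qquad 2^k\theta=n\mu_\alpha=2^{z-J}/L_J\ge2^{\delta L}/L.$$
Moreover, $J\ge z-3L\to\infty$ and $L_J<k\le2L_J\le2L$. Thus $k\to\infty$ uniformly, and $\theta\ge2^{-(1-\delta/3)k}$ for large $n$. By the choices of $S$ and $\delta_J$,
$$\|\Theta_\theta\varphi(S)-y_n\|\le\|\Theta_\theta\varphi(S)-\Theta_\theta y_{2^{J'}}\|+\|\Theta_\theta y_{2^{J'}}-y_n\|\le\varepsilon_k+\delta_J=o(1).$$

Lemma 3.4, with $\lambda=n$, $\eta=9\delta$ and $B=2^{\delta L}/L$, gives $\limsup_n|X_n(t)-y_n(t)|\le36\delta$ for each $t$. Since $\delta$ is arbitrary, (2.9) completes the proof. ∎

*Proof of Theorem 3.1.* If $f\in\mathcal F$, the constant sequence $y_n=f$ satisfies (3.1) by Lemma 2.2. So Theorem 3.2 gives (1)⇒(2). The implications (2)⇒(3)⇒(4) are immediate.

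For $|t|\ge2$, (2.8) can be written as
$$Dx_{n+1}(t)-x_{n+1}(t)=n\bigl(x_{n+1}(t)-x_n(t)\bigr).$$
Dividing by $n$ and summing gives $|D\bar x_N(t)-\bar x_N(t)|\le1/h_N$. Since $\bar x_N\in\mathcal K$, every limit point belongs to $\mathcal F$. ∎

## 4. Splits and clade sizes

For $0<p<1$, write $q:=1-p$ and $H(p):=-p\log p-q\log q$. Take $m=|t|\ge2$ strings whose letters are independent and equal to $1$ with probability $p$. Let $\pi_t(p)$ be the probability that their first letters are not all equal and their Patricia trie is $t$. Define $f_p(\bullet):=1$ and
$$f_p(t):=\frac{\pi_t(p)}{m(m-1)H(p)}.$$
For this source, $x_n$ converges to $f_p$ or oscillates periodically in $\log n$ with mean $f_p$ [15, Theorem 3.1]; see also Theorem 5.1 below. Hence $f_p\in\mathcal F$.

For $f\in\mathcal F$ and $i,j\ge1$, let
$$f(i,j):=\sum_{|s|=i,\ |t|=j}f(s\vee t).$$
This is the frequency of nodes with $i$ leaves on the left and $j$ on the right.

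**Theorem 4.1.** *For every $f\in\mathcal F$ there is a unique measure $\kappa$ on $(0,1)$ such that, with $m=i+j$,*
$$f(i,j)=\int\frac{\binom mi q^ip^j}{m(m-1)H(p)}\,\kappa(dp)=\int f_p(i,j)\,\kappa(dp).\tag{4.1}$$
*Its total mass is $\sum_{|t|\ge2}f(t)\le1$, and every measure of total mass at most $1$ occurs. If $\kappa=\delta_p$, then $f=f_p$.*

*Proof.* Summing (1.3) over the trees with a given root split gives
$$(i+j-1)f(i,j)=(i+1)f(i+1,j)+(j+1)f(i,j+1).$$
Thus the non-negative numbers $c(i,j):=i!\,j!\,f(i,j)/(i+j-2)!$ satisfy
$$c(i,j)=c(i+1,j)+c(i,j+1).\tag{4.2}$$
This is the recursion that Pitman [18] used to classify coalescents with multiple collisions, and we solve it in the same way. By Hausdorff's moment theorem [8, Section VII.3], there is a unique finite measure $\Lambda$ on $[0,1]$ with $c(i,j)=\int q^{i-1}p^{j-1}\Lambda(dp)$.

For $0<p<1$,
$$\sum_{i,j\ge1}\frac{(i+j-2)!}{i!\,j!}q^{i-1}p^{j-1}=\sum_{m\ge2}\frac{1-p^m-q^m}{pq\,m(m-1)}=\frac{H(p)}{pq},$$
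while the left side is infinite at $p=0$ and $p=1$. By (2.2), $\Lambda$ has no mass at the endpoints. Hence $\kappa(dp):=H(p)(pq)^{-1}\Lambda(dp)$ is the required measure, and it has the stated total mass.

Conversely, given $\kappa$, the vector $\int f_p\,\kappa(dp)+(1-\kappa(0,1))\varphi(\bullet)$ belongs to the compact convex set $\mathcal F$ and satisfies (4.1).

Now suppose $\kappa=\delta_p$, and put $g(s):=|s|(|s|-1)f(s)$. By (2.6), for $n\ge m=|t|\ge2$,
$$g(t)=\sum_{|s|=n}g(s)\,\frac{d(s,t)}{\binom nm},\qquad\text{while}\qquad\sum_{|s|=n}g(s)\to\frac1{H(p)}.\tag{4.3}$$

Fix an integer $h$ and $0<\eta<\min(p,q)$. Call a tree *bad* if it is $\bullet$, or if the proportion of its leaves in the right subtree differs from $p$ by more than $\eta$. By (4.1), the total $f$-mass of bad trees with $k$ leaves decays exponentially in $k$.

If a tree with $n$ leaves has a bad fringe tree at depth less than $h$, then one of minimal depth has at least $(\min(p,q)-\eta)^hn$ leaves. Iterating (1.2) shows that, for every set $\mathcal B$ of trees and every $i$,
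$$\sum_sf(s)\,\#\{\text{fringe trees of }s\text{ at depth }i\text{ that lie in }\mathcal B\}\le\sum_{u\in\mathcal B}f(u).$$
Hence the trees with a bad fringe tree at depth less than $h$ make an exponentially small contribution to (4.3).

In any other tree $s$, choose $m$ distinct leaves at random. The joint law of their first $h$ letters is within $O_{h,m}(\eta)+o(1)$ in total variation of that for the memoryless source. Strings from that source have distinct prefixes of length $h$ with probability tending to $1$ as $h\to\infty$. Letting $n\to\infty$, then $\eta\to0$, and then $h\to\infty$ in (4.3), we obtain $g(t)=\pi_t(p)/H(p)$. ∎

**Corollary 4.2.** *Let $f\in\mathcal F$ and $F_m:=\sum_{|t|=m}f(t)$. Then, for $m\ge2$,*
$$F_m=\frac1{m(m-1)}\int\frac{1-p^m-q^m}{H(p)}\,\kappa(dp).$$
*In particular, $m(m-1)F_m$ is non-decreasing and concave in $m$, and*
$$F_2=2F_3,\qquad F_2\le\frac1{4\log2}.$$
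*Equality holds in the last inequality only for $f=f_{1/2}$.*

*Proof.* Sum (4.1) over $i+j=m$. Since $1-p^2-q^2=2pq$ and $1-p^3-q^3=3pq$, we have $F_2=2F_3=\int pq\,H(p)^{-1}\kappa(dp)$. The function
$$\frac{H(p)}{pq}=\sum_{k\ge1}\frac{p^{k-1}+q^{k-1}}k$$
is strictly convex and symmetric, with minimum $4\log2$ at $p=\frac12$. Equality therefore forces $\kappa=\delta_{1/2}$, and Theorem 4.1 applies. ∎

**Remark 4.3.** The symmetric memoryless source reaches the bound only on average. By Theorem 3.1, there is another source for which the number of cherries per leaf converges a.s. to $1/(4\log2)$.

## 5. Finite-state sources

Let $S$ be a tree with at least two leaves, carrying positive leaf weights $w_\beta$ that sum to $1$. Form a string by concatenating independent leaves of $S$, regarded as words and chosen with these probabilities. This is a finite-state source, whose states are the internal nodes of $S$.

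For an internal node $v$, let $w_v$ be the weight below it. Take $m=|t|\ge2$ independent strings conditioned to begin with $v$. Let $\pi_v(t)$ be the probability that their next letters are not all equal and their Patricia trie is $t$. Put $H(w):=-\sum_\beta w_\beta\log w_\beta$, $f_{S,w}(\bullet):=1$, and
$$f_{S,w}(t):=\frac1{m(m-1)H(w)}\sum_{v\text{ internal}}w_v\pi_v(t).\tag{5.1}$$
The weights are *aperiodic* if their logarithms are not all integer multiples of one number.

**Theorem 5.1.**

1. *Every $f_{S,w}$ belongs to $\mathcal F$. For aperiodic weights, $\varphi(P_n)\to f_{S,w}$ a.s.*
2. *The vectors $f_{S,w}$ with aperiodic weights are dense in $\mathcal F$.*
3. *For every $m\ge2$, the projection of $\mathcal F$ on the coordinates with $|t|=m$ has non-empty interior. Thus every affine identity between finitely many coordinates that holds on $\mathcal F$ follows from (1.3) and $f(\bullet)=1$.*

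*Proof.* (1) Every word is uniquely of the form $\gamma v$, where $\gamma$ is a concatenation of leaves of $S$ and $v$ is an internal node. With $\psi(z):=e^{-z}\mathbb P(\mathrm{Po}(e^z)=m)$, we get
$$X_{e^z}(t)=\sum_vw_v\pi_v(t)\sum_\gamma\mu_\gamma\,\psi(z+\log w_v+\log\mu_\gamma).$$
The measure $\sum_\gamma\mu_\gamma\delta_{-\log\mu_\gamma}$ is the renewal measure of a random walk with mean step $H(w)$. The function $\psi$ is directly Riemann integrable on $\mathbb R$, with integral $1/(m(m-1))$.

By the key renewal theorem [8, Chapter XI], $X_{e^z}(t)\to f_{S,w}(t)$ in the aperiodic case. Otherwise $X_{e^z}(t)$ is asymptotically periodic in $z$, with mean $f_{S,w}(t)$. Now use (2.9) and Theorem 3.1.

(2) Given $f\in\mathcal F$, take $S$ from Lemma 3.3 with $x=f$, and give its $2^k$ leaves equal weights. Let $\lambda=2^{rk+u}$, with $r\ge0$ an integer and $\varepsilon k\le u\le(1-\varepsilon)k$. Apply Lemma 3.4 to the concatenations of $r$ leaves, for which $\theta_\alpha=2^{u-k}$. For large $k$ it gives
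$$|X_\lambda(t)-f(t)|\le4\varepsilon+\mathbb P(\mathrm{Po}(2^{\varepsilon k})<|t|).$$
These $\lambda$ cover a fraction $1-2\varepsilon$ of each period. Hence $|f_{S,w}(t)-f(t)|\le6\varepsilon+o(1)$ as $k\to\infty$. Finally, $f_{S,w}$ is continuous in $w$, and aperiodic weights are dense.

(3) Let $W$ be the linear span of the projection. The projection is convex and contains $0$, the image of $\varphi(\bullet)$. It thus suffices to show that $W$ is the whole space.

Define the combs $C_1:=\bullet$ and $C_{k+1}:=C_k\vee\bullet$. Given a weighted tree $S$, possibly $\bullet$, replace each leaf by $C_N$ and divide its weight equally. Let $G_N(S)\in W$ be the vector of sums in (5.1) for the resulting tree.

Consider the node with $k$ leaves in one of the combs. The probability that $m$ strings branch at this node and that two of them reach the same leaf is $O(k^{-2})$. Outside this event, their contribution to $\pi_v$ depends only on $k$. The nodes of this kind have total weight $k/N$. So all comb nodes together contribute $c_N+O(N^{-1}\log N)$, where the vector $c_N$ does not depend on $S$. It follows that
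$$G_N(S)=c_N+\sum_{v\text{ internal in }S}w_v\bar\pi_v+o(1).$$
Here $\bar\pi_v$ is defined like $\pi_v$, except that any $i$ strings reaching the same leaf of $S$ are arranged as $C_i$.

Let $S=S_0\vee S_1$, where the subtrees have weights $q$ and $p$, and normalize the weights within each subtree. Then
$$G_N(S)-qG_N(S_0)-pG_N(S_1)\to\bar\pi_{\rm root},$$
so $\bar\pi_{\rm root}\in W$.

Take $S=t$ with $|t|=m$. Then $\bar\pi_{\rm root}$ is a homogeneous vector-valued polynomial of degree $m$ in the leaf weights. All its values lie in $W$, and hence so do its coefficients. The coefficient of $\prod_\beta w_\beta$ is $m!$ times the unit vector at $t$. Thus $W$ is the whole space.

For the last assertion, (1.3) expresses all coordinates with $2\le|t|<m$ in terms of those with $|t|=m$, and the latter satisfy no affine relation. ∎

**Problem 5.2.** Which elements of $\mathcal F$ are exact limits for stationary ergodic sources?

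## 6. Asymptotic normality

By Kolmogorov's extension theorem, a consistent model can be realized on one probability space so that, given $T_{n+1},T_{n+2},\dots$, the tree $T_n$ is $T_{n+1}$ with a uniformly random leaf removed. Let
$$\mathcal G:=\bigcap_n\sigma(T_n,T_{n+1},\dots),\qquad x_n^{\mathcal G}:=\mathbb E[\varphi(T_n)\mid\mathcal G].$$
Informally, $\mathcal G$ records the limiting continuum tree of [7]. For Patricia tries from a fixed source, $\mathcal G$ is trivial by the Hewitt–Savage law.

Let $|t|,|u|\ge2$. Colour the leaves of a tree $s$ red or blue by fair coin tosses. Let $b_{t,u}(s)$ be the expected number of ordered pairs $(v,v')$ of nodes such that:

- at least one of $v,v'$ is the root of $s$;
- $v$ is the root of a copy of $t$ in the restriction of $s$ to the red leaves;
- $v'$ is the root of a copy of $u$ in the restriction of $s$ to the blue leaves.

Since $b_{t,u}(s)\le|s|\bigl(\binom{|s|}{|t|}+\binom{|s|}{|u|}\bigr)2^{-|s|}$, the following function is continuous on $\mathcal K\times\mathcal K$:
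$$\Gamma_{t,u}(x,y):=x(t)N_u(t)+x(u)N_t(u)-\mathbf 1\{t=u\}x(t)-2\sum_sb_{t,u}(s)y(s)-Dx(t)\,Dx(u).\tag{6.1}$$

**Theorem 6.1.** *Consider any consistent model, and trees $t,u$ with at least two leaves.*

1. *Almost surely,*
$$n^{-1}\operatorname{Cov}\bigl(N_t(T_n),N_u(T_n)\mid\mathcal G\bigr)=\Gamma_{t,u}(x_n^{\mathcal G},x_{2n}^{\mathcal G})+o(1).$$
*Moreover, if $Z_n$ is a fixed finite real linear combination of these counts, then a.s.*
$$\mathbb E\bigl[e^{\mathrm i(Z_n-\mathbb E[Z_n\mid\mathcal G])/\sqrt n}\mid\mathcal G\bigr]=e^{-\operatorname{Var}(Z_n\mid\mathcal G)/(2n)}+o(1).$$
2. *Suppose that $\varphi(T_n)\to f$ in probability, with $f$ non-random. Then the variables*
$$\frac{N_t(T_n)-\mathbb E[N_t(T_n)\mid\mathcal G]}{\sqrt n}$$
*converge jointly in distribution to centred normal variables with covariances $\Gamma_{t,u}(f,f)$.*
3. *For $f\in\mathcal F$, we have $\Gamma_{t,t}(f,f)>0$ if and only if $f(t)>0$.*

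For memoryless sources, asymptotic normality and variance formulas are known [13, 14, 15]. We too use Poissonization, and remove it by an argument in the style of Penrose and Yukich [17]. The additional observation is that the quadratic terms in the Poisson covariance are themselves mean fringe counts, at twice the intensity.

*Proof of (1) and (2).*

*Step 1: reduction to sources.* By reverse martingale convergence, the law of $T_n$ given $\mathcal G$ is a.s. the limit, as $N\to\infty$, of the law of the restriction of $T_N$ to $n$ random leaves. This is within $n^2/N$ in total variation of the law of $P_n$, for any source with $T_N$ grafted at the empty word.

So, almost surely, for each $n$ there is a source for which $P_n$ and $P_{2n}$ approximate the conditional laws of $T_n$ and $T_{2n}$ within $n^{-3}$. It therefore suffices to prove (1) for Patricia tries, with errors uniform over all sources.

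From now on write
$$Z_k=\sum_t\gamma_tN_t(P_k),\qquad c:=\sum_t\gamma_tDx_n(t),\qquad\nu\sim\mathrm{Po}(n).$$
Constants may depend on the linear combination, but not on the source.

*Step 2: the Poisson covariance.* Let $I_\alpha^t$ indicate that the word $\alpha$ is the root of a copy of $t$ in $P_\nu$. Indicators at incomparable words are independent. Hence
$$\operatorname{Cov}(N_t(P_\nu),N_u(P_\nu))=\sum\mathbb E[I_\alpha^tI_\beta^u]-\sum\mathbb EI_\alpha^t\,\mathbb EI_\beta^u,$$
with both sums over comparable pairs $(\alpha,\beta)$. The first sum counts nested copies, and equals
$$n\bigl(X_n(t)N_u(t)+X_n(u)N_t(u)-\mathbf 1\{t=u\}X_n(t)\bigr).$$

The second sum is the expected number of comparable pairs where $\alpha$ is the root of a copy of $t$ for a red Poisson sample, and $\beta$ is the root of a copy of $u$ for an independent blue one. The union of the samples is a Poisson sample of intensity $2n$ with fair colours. Both $\alpha$ and $\beta$ are nodes in its Patricia trie. Grouping the pairs by the shorter word shows that the second sum equals $2n\sum_sb_{t,u}(s)X_{2n}(s)$.

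By (2.7), $\|x_k-x_n\|\le2|k-n|/n$ for $k\ge1$. Thus (2.8) yields
$$\operatorname{Cov}(Z_\nu,\nu)=n\,\mathbb E[Z_{\nu+1}-Z_\nu]=nc+O(\sqrt n).$$
Combining these calculations gives
$$\operatorname{Var}(Z_\nu-c\nu)=n\sum_{t,u}\gamma_t\gamma_u\Gamma_{t,u}(x_n,x_{2n})+o(n).\tag{6.2}$$

*Step 3: normality in the Poisson model.* Let $\mathcal C$ be the set of minimal words of mass at most $n^{-3/4}$. They partition the strings, since the source has no atoms.

Let $R$ be the number of copies of $t$ rooted at words of mass greater than $n^{-3/4}$. For any leaf of such a copy, its longest prefix of mass greater than $n^{-3/4}$ is shared with fewer than $|t|$ other strings. Therefore
$$\mathbb ER\le n\,\mathbb P(\mathrm{Po}(n^{1/4})<|t|).$$
This decays faster than any power of $n$. Since $R\le\nu$, also $\mathbb ER^2\to0$.

Up to an error tending to zero in $L^2$, $Z_\nu-c\nu$ is thus a sum of independent variables $Y_\alpha$, $\alpha\in\mathcal C$. Each satisfies $|Y_\alpha|\le C\nu_\alpha$, where $\nu_\alpha\sim\mathrm{Po}(n\mu_\alpha)$ is the number of strings beginning with $\alpha$. Since $n\mu_\alpha\le n^{1/4}$,
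$$\sum_\alpha\mathbb EY_\alpha^4=O(n^{7/4})=o(n^2).$$
Lyapunov's theorem gives the normal approximation for $Z_\nu-c\nu$ on the scale $\sqrt n$.

*Step 4: a fixed number of strings.* Let $k>l$, fix $t$ with $|t|=m$, and put $V:=N_t(P_k)-N_t(P_l)$. Call the first $l$ strings *old* and the other $k-l$ *new*. Let $V_i$ be the same difference with string $i$ omitted. Then $|V-V_i|\le2$.

The effect on $N_t$ of removing a leaf depends only on the fringe trees with at most $m+1$ leaves that contain it. For an old string $i$, these are the same in $P_k$ and $P_l$ unless $i$ lies in a clade of $P_k$ with at least one new leaf and at most $m+1$ old leaves. The maximal clades of this kind are disjoint, and there are at most $k-l$ of them. Hence $V\ne V_i$ for at most $(m+2)(k-l)$ indices $i$. The Efron–Stein inequality [4] gives
$$\operatorname{Var}V\le\sum_i\mathbb E(V-V_i)^2=O(k-l).$$

Furthermore, (2.8) and the bound on $\|x_k-x_n\|$ give, for all $k\ge0$,
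$$\mathbb E[Z_k-Z_n]=c(k-n)+O\bigl((k-n)^2/n\bigr).$$
Averaging over $k=\nu$, we obtain
$$\mathbb E\bigl(Z_\nu-Z_n-c(\nu-n)\bigr)^2=O(\sqrt n).$$
The normal approximation and (6.2) therefore carry over to $Z_n$. Polarization completes the proof of (1).

Under the hypothesis of (2), $\mathbb E\|x_n^{\mathcal G}-f\|\le\mathbb E\|\varphi(T_n)-f\|\to0$. Thus (2) follows from (1), the continuity of $\Gamma$, and the Cramér–Wold device. ∎

*Proof of (3).* By Theorem 3.1, take a source with $x_n\to f$. By (1), $\operatorname{Var}N_t(P_n)/n\to\Gamma_{t,t}(f,f)$. If $f(t)=0$, then (6.1) shows that this limit is at most $0$, so it vanishes. Suppose $f(t)>0$, and let $m=|t|$.

We first show that equality holds in (1.2) for all trees other than $\bullet$. Let $r(s):=\lim_Mr_M(s)$ be the difference between the two sides of the inequality at $s$, and put $a:=\sum_s|s|r(s)\le1$. By Lemma 2.1, $f-\sum_s|s|r(s)\varphi(s)$ is non-negative, and it satisfies the inequalities in (1.2) with equality. It therefore equals $(1-a)x$ for some $x\in\mathcal K$.

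Apply $\Theta_\rho$ and let $\rho\to0$ along a subsequence. Since $\Theta_\rho f=f$ and $\Theta_\rho\varphi(s)\to\varphi(\bullet)$, we get $f=a\varphi(\bullet)+(1-a)x'$ with $x'\in\mathcal K$. Hence $r(\bullet)\ge a$, which forces $r(s)=0$ for $s\ne\bullet$.

Next, some $s$ has $f(s)>0$ and $N_t(s)\ge2$. Otherwise (2.1) would give, for every $k$,
$$f(t)\le\sum_{2\le|s|\le k}r_M(s)+\frac1k\longrightarrow\frac1k\qquad(M\to\infty),$$
contradicting $f(t)>0$.

This $s$ has $t\vee t$ as a restriction. By (2.6), we can replace it by a tree with the same restriction, with $f(s)>0$ and $|s|\ge2^{2m}$. Such a tree also has a restriction with $2m$ leaves in which every internal node has a leaf as a child. That restriction contains at most one copy of $t$, whereas $t\vee t$ contains two. So $\sigma^2:=\operatorname{Var}N_t(s|_A)>0$ when $A$ is a uniformly random set of $2m$ leaves.

Obtain $P_n$ by retaining $n$ random leaves of $P_{2n}$. Call a copy of $s$ in $P_{2n}$ *selected* if exactly $2m$ of its leaves are retained. Condition on $P_{2n}$, on which copies are selected, and on the retained leaves outside them. No node above a selected copy can be the root of a copy of $t$ in $P_n$. Thus, conditionally, $N_t(P_n)$ is a constant plus independent contributions of variance $\sigma^2$ from the selected copies. Consequently,
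$$\Gamma_{t,t}(f,f)\ge2\sigma^2f(s)\binom{|s|}{2m}2^{-|s|}>0.\qquad∎$$

**Remark 6.2.** The hypothesis of (2) holds for the extended binary search tree, the critical beta-splitting tree and the uniform tree [15, Sections 4, 6, 7]. For these models the theorem is a central limit theorem conditional on the limiting tree. It says nothing about the fluctuations of the centring $\mathbb E[N_t(T_n)\mid\mathcal G]$, and so does not replace unconditional results such as [5]. By Fatou's lemma, it does give
$$\liminf_{n\to\infty}\operatorname{Var}N_t(T_n)/n\ge\Gamma_{t,t}(f,f)$$
for every consistent model whose frequencies converge in probability to $f$.

## 7. Examples for small fringe trees

With the names used in [15, Section 8], let
$$t_2=\bullet\vee\bullet,\qquad t_3=\bullet\vee t_2,\qquad t_{4a}=\bullet\vee t_3,\qquad t_{4c}=t_2\vee t_2.$$
Suppose that $f\in\mathcal F$ is invariant under changes of orientation. The first two cases of (1.3) become
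$$f(t_2)=4f(t_3),\qquad f(t_3)=3f(t_{4a})+f(t_{4c}).\tag{7.1}$$
By Theorem 4.1, the pair $(f(t_2),f(t_{4c}))$ ranges over exactly the convex hull of the origin and the curve
$$\Bigl(\frac{pq}{H(p)},\ \frac{p^2q^2}{2H(p)}\Bigr),\qquad0<p\le\tfrac12.$$
Together with (7.1), this describes all possible limits for cladograms with at most four leaves.

For the beta-splitting model with parameter $\beta>-2$, the splitting probabilities [2] show that $c(i,j)$ equals $\int q^{i-1}p^{j-1}(pq)^{\beta+1}dp$ times a factor depending only on $i+j$. By (4.2), this factor is constant. Hence $\kappa(dp)$ is proportional to $H(p)(pq)^\beta dp$. In Table 1, the constants and the numerical values are computed from [15, Section 8].

| Tree | $\kappa(dp)$ | $f(t_2)$ | $f(t_2)/f(t_3)$ |
|---|---|---|---|
| Symmetric Patricia trie, averaged | $\delta_{1/2}$ | $1/(4\log2)$ | 4 |
| Extended binary search tree | $2H(p)\,dp$ | $1/3$ | 4 |
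| Critical beta-splitting tree | $\frac3{\pi^2}H(p)(pq)^{-1}dp$ | $3/\pi^2$ | 4 |
| Uniform tree | $\frac1{4\pi}H(p)(pq)^{-3/2}dp$ | $1/4$ | 4 |
| Compressed binary search tree | none | 0.329 | 3.94 |
| Ten real cladograms | – | 0.29 | 3.5 |

*Table 1. The mixing measure and the first identity in (7.1).*

The common ratio $4$ in the first four rows is forced by consistency. The limit for the compressed binary search tree violates it, so no consistent model has that fringe limit. The empirical sample is too small for a firm conclusion. If its ratio persisted in large cladograms, however, it would exclude every consistent model with convergent fringe frequencies.
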